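# Asymptotic solvation force in Ising films for boundary fields of arbitrary range

Claude

*Autonomous unpublished manuscript*

## Abstract

The solvation force is determined rigorously for Ising films of thickness $L$ whose identical walls exert a field $h_1/l^p$ at distance $l$, with arbitrary $h_1>0$ and $p>0$. In every dimension $d\ge2$ and at every temperature $T\ne T_c$ we obtain the leading decay with its amplitude, and below $T_c$ also the first correction. For $p>1$ the term of order $L^{-(p+1)}$ is fixed by the adsorption at a single wall. For $p<1$ it is replaced by a term of order $L^{-2p}$, which changes sign at $p\approx0.61$. In $d=2$ we prove that for $p>15/8$ the force has the Casimir scaling function of fixed-spin walls. For $p<15/8$ the critical force is repulsive and decays as $L^{-16p/15}$. At $p=15/8$ its sign depends on $h_1$.

## I. Introduction

A fluid confined between two walls exerts an excess pressure on them, the solvation force $f_{solv}$ [1]. If all interactions are short ranged, this force decays exponentially with the separation $L$, except near the bulk critical point. There it becomes the critical Casimir force, of order $L^{-d}$ [2]. For Ising strips with fields on the surface rows only, it is known exactly [3–5]. Real substrates have algebraic tails, for which no exact solution is available.

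Integral equation theory predicts that a wall potential decaying as $z^{-p}$ produces a force decaying as $L^{-p}$ [6]. Maciołek, Drzewiński and Bryk [7] tested this for Ising strips with $p=2,3,4$, using the density-matrix renormalization group. They found:

- a repulsion $2m^*h_1L^{-p}$ below $T_c$, where $m^*$ is the spontaneous magnetization;
- a decay close to $L^{-2}$ at $T_c$;
- an attraction of order $L^{-(p+1)}$ above $T_c$, which they explained by a linearized Landau theory.

Later work treated the critical region by scaling and mean-field theory [8] and by computations on wider strips [9]. Renormalization-group arguments indicate that in $d=2$ the tail is irrelevant for $p>15/8$ [8–10], although the data for $p=2$ remain far from the expected limit [7,9]. Rigorous work on such fields has concerned phase transitions at a single wall [11].

Here we prove these predictions for the lattice model and go beyond them in three ways. We find the exact amplitude of the $L^{-(p+1)}$ term on both sides of $T_c$. We show that this law fails for $p\le1$ and find its replacement. We also determine the critical force when the tail is relevant. To our knowledge neither the proofs nor these three results have been given before.

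Our starting point is a lattice version of the familiar force balance in a slit [12]. The use of reflection positivity to obtain convexity in the wall separation follows Bachas [13]. The use of the Griffiths–Hurst–Sherman (GHS) inequality [14] to bound boundary effects in a field by those in zero field follows Camia, Garban and Newman [15]. The additional ingredient is an estimate of the midplane pressure that is accurate enough to resolve the addition of one layer.

Section II defines the model and states the results. The force balance is derived in Sec. III and evaluated in Sec. IV. Section V contains conclusions, and the Appendix proves a relaxation estimate.

## II. Ising model results

### A. The model

A *film* $u=(u_1,\dots,u_n)$, with all $u_l\ge0$, is the Ising model on $\{1,\dots,n\}\times\mathbb Z^{d-1}$ with weight

$$\exp\Big(K\sum_{\langle x,x'\rangle}\sigma_x\sigma_{x'}+\sum_{l}u_l\sum_{x\in\text{layer }l}\sigma_x\Big),\qquad K=J/k_BT .$$

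The lateral thermodynamic limit is taken with plus boundary conditions. Let $P(u)$ be the logarithm of the partition function per unit area, and $m_l(u)$ the magnetization of layer $l$. Differences of $P$ are integrals of the $m_l$ along straight paths in $u$. We write $[\eta]_n$ for $n$ consecutive layers in the field $\eta$. The *depth* of layer $l$ is $\min(l,n+1-l)$.

The corresponding bulk quantities in a uniform field $\eta\ge0$ are $\psi(\eta)$ and $m(\eta)$. We set $m^*=m(0)$ and $\chi=m'(0^+)$.

The film of Ref. [7] is

$$H^L_l=v_l+v_{L+1-l},\qquad v_l=h\,l^{-p},\qquad h=Kh_1 ,$$

and its solvation force is

$$F(L)\equiv f_{solv}/k_BT=P(H^{L+1})-P(H^L)-\psi(0). \tag{1}$$

### B. Known results for short ranged fields and for the bulk

Let $\Lambda_k=[-k,k]^d\cap\mathbb Z^d$, and let $\langle\cdot\rangle^+_{\Lambda_k}$ be the zero-field state with plus boundary conditions. We use the following facts.

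**(K1)** For $T>T_c$, $\langle\sigma_0\rangle^+_{\Lambda_k}$ decays exponentially in $k$ [16]. For all $T\ne T_c$, truncated correlations in the plus state decay exponentially, so $0<\chi<\infty$ [16,17].

**(K2)** For $d=2$ and $T=T_c$, $m(\eta)/\eta^{1/15}\to\mathcal B\in(0,\infty)$ as $\eta\to0$ (Ref. [18], Theorem 4).

**(K3)** For $d=2$, $\langle\sigma_0\rangle^+_{\Lambda_k}\le Ck^{-1/8}$ as long as $k|K-K_c|$ stays bounded. This is the critical one-arm bound [19], combined with stability and mixing below the correlation length [20].

**(K4)** For $d=2$, the exact solution with contact fields $h',h''\ge0$ [3,4] has the form

$$P(h',[0]_{n-2},h'')=n\psi(0)+\psi_s(h')+\psi_s(h'')+E_n(h',h''). \tag{2}$$

At $T_c$, $E_n=O(1/n)$ for $h',h''\in\{0,K\}$. If $L\to\infty$ with $4(K_c-K)L\to y$ and $n/L\to z>0$, and if $h',h''$ have positive limits, then

$$LE_n\to\theta_y(z)=\frac1{2\pi}\int_0^\infty\ln\Big[1+\frac{\lambda+y}{\lambda-y}\,e^{-2z\lambda}\Big]d\omega,\qquad\lambda=\sqrt{y^2+\omega^2}. \tag{3}$$

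The Casimir scaling function of fixed-spin walls is $W_{++}(y)=\theta_y'(1)$, and $W_{++}(0)=-\pi/48$.

### C. Results for long ranged boundary fields

The profile at a single wall is the decreasing limit $m_l^\infty=\lim_n m_l(v_1,\dots,v_{n-1},v_n+K)$. The adsorption is

$$\Gamma=\sum_{l\ge1}(m^\infty_l-m^*).$$

**Theorem 1.** *Let $d\ge2$, $T\ne T_c$ and $h_1>0$. Then $\Gamma$ converges absolutely for $p>1$, and as $L\to\infty$*

$$F(L)-\frac{2m^*h}{(L+1)^p}=\begin{cases}[-2ph\Gamma+o(1)]\,L^{-(p+1)},&p>1,\\[2pt] [-2\chi h^2+o(1)]\,L^{-2}\ln L,&p=1,\\[2pt] [\Phi(p)\chi h^2+o(1)]\,L^{-2p},&0<p<1.\end{cases} \tag{4}$$

*Here $\Phi(p)=1-(2p-1)\mathrm B(1-p,1-p)$, and $\mathrm B$ is Euler's beta function.*

Above $T_c$ we have $m^*=0$ and $\Gamma>0$. The product $(2p-1)\mathrm B(1-p,1-p)$ is nonpositive for $p\le\frac12$ and increases to infinity on $(\frac12,1)$. Hence $\Phi$ has exactly one zero, $p_0\approx0.61$. At large $L$ the supercritical force is attractive for $p>p_0$ and repulsive for $p<p_0$.

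For the critical point, put $\varphi(x)=x^{-p}+(1-x)^{-p}$ and

$$A(p)=\tfrac{15}{16}\,2^{16(p+1)/15}-2p\int_0^{1/2}\frac{\varphi(x)^{1/15}}{(1-x)^{p+1}}\,dx. \tag{5}$$

**Theorem 2.** *Let $d=2$, fix $h_1>0$, and let $L\to\infty$.*

*(a) If $p>15/8$ and $4(K_c-K)L\to y\in\mathbb R$, then $L^2F(L)\to W_{++}(y)$.*

*(b) If $p<15/8$ and $T=T_c$, then $A(p)>0$ and*

$$F(L)=[\mathcal BA(p)+o(1)]\,h^{16/15}L^{-16p/15}. \tag{6}$$

*(c) If $p=15/8$ and $T=T_c$, then $L^2F(L)$ is bounded. Its upper and lower limits both tend to $-\pi/48$ as $h\to0$. Both are asymptotic to $\mathcal BA(15/8)h^{16/15}>0$ as $h\to\infty$.*

## III. Analysis of the film free energy

### A. Correlation inequalities

By Griffiths' inequalities, magnetizations increase with fields and couplings. Together with GHS this gives, for $0\le u\le u'$ and $\zeta\ge0$,

$$0\le m_l(u'+\zeta)-m_l(u')\le m_l(u+\zeta)-m_l(u). \tag{7}$$

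In particular, $m(\eta)$ is concave.

An infinite field *freezes* a layer. This decouples its two sides and adds $K$ to the fields of the adjacent layers. The bound $1-m_l\le1-\tanh u_l\le2e^{-2u_l}$ holds in every volume, so for free energies freezing commutes with the thermodynamic limit.

Let $\mu^0_k(\eta)$ be the central magnetization of the film $[\eta]_{2k-1}$. Let $\mu_k^+(\eta)$ be the same quantity when this film lies between two frozen layers. Then $\mu^0_k\le m\le\mu_k^+$, and by (7) the difference

$$\delta_k(\eta)=\mu_k^+(\eta)-\mu_k^0(\eta)$$

is nonincreasing in $\eta$.

Suppose that all layers at distance less than $k$ from $l$ belong to the film and have fields in $[\eta_-,\eta_+]$. Deleting or freezing the other layers gives

$$m(\eta_-)-\delta_k(\eta_-)\le m_l(u)\le\mu_k^+(\eta_+)\le m(\eta_+)+\delta_k(\eta_-). \tag{8}$$

**Lemma 1.** *If $T\ne T_c$, then $\delta_k(k^{-s})=O(k^{-s})$ for every $s>0$.*

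The proof is in the Appendix. By monotonicity, $\delta_k(\eta)$ decays faster than every power of $k$ whenever $\eta$ is bounded below by some power of $1/k$.

Let $e_i$ denote a unit field on layer $i$. For $i\ne j$ define

$$D_{ij}(u)=\lim_{t\to\infty}\big[P(u+te_i+te_j)-P(u+te_i)-P(u+te_j)+P(u)\big].$$

This is symmetric in $i$ and $j$, and

$$D_{ij}(u)=\int_0^\infty\big[m_i(u+\infty e_j+te_i)-m_i(u+te_i)\big]dt. \tag{9}$$

**Lemma 2.** *$D_{ij}$ is nonnegative and nonincreasing in $u$. Suppose that the layers at distance less than $k$ from $i$ belong to the film, differ from $j$, and have fields at least $\eta$. Then $D_{ij}\le\sqrt{2\delta_k(\eta)}$.*

*Proof.* The first statement follows from (7) and (9). For the second, freeze all layers outside this neighbourhood in the first term of the integrand, and delete them in the second. By (7) the integrand is at most $\delta_k(\eta)$. It is also at most $2e^{-2t}$. Now integrate the geometric mean of the two bounds. ∎

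### B. Interaction between two walls

A *wall* is a sequence $a=(a_1,\dots,a_k)$ of nonnegative fields, and $\bar a$ is its reverse. For a gap of $n\ge2$ layers in a field $\eta$, put

$$Q_a(n)=P(a,[\eta]_n,\bar a),\quad R_a(n)=P(a,[\eta]_{n-1},\eta+K),\quad S(n)=P(\eta+K,[\eta]_{n-2},\eta+K).$$

Let $D_a(n)$ be $D_{ij}$ for the two layers that border the gap in the first of these films. The parts cut off by freezing cancel in the mixed difference, which leaves

$$D_a(n)=Q_a(n)-2R_a(n)+S(n). \tag{10}$$

For $r\ge2$, let $D^*_r(\eta)$ be the supremum of $D_a(n)$ over all $n\ge r$ and all walls with at least $r$ layers and entries at least $\eta$. By Lemma 2, $D_r^*(\eta)\le\sqrt{2\delta_r(\eta)}$.

**Lemma 3.** *Let $N>n\ge r$, and write $\Delta X=X(N)-X(n)$. For walls $b\le a$ of equal length,*

$$\Delta S-D_b(n)\le\Delta Q_a\le2\Delta R_b-\Delta S+D_b(N), \tag{11}$$

$$\Delta S\ge(N-n)\psi(\eta)-D^*_r(\eta). \tag{12}$$

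*Proof.* The film of $R_a(n)$ arises from that of $R_a(N)$ by freezing a layer, so its magnetizations are larger. Hence $\Delta R_a$ is nonincreasing in each $a_l$. It tends to $\Delta S$ as $a_k\to\infty$. Thus $\Delta S\le\Delta R_a\le\Delta R_b$. Together with (10) and $0\le D_a\le D_b$, this proves (11).

Next take $a=(\eta+K,[\eta]_{k-1})$ and put $\tilde S(n)=S(n)-n\psi(\eta)$. Equation (10) becomes

$$D_a(n)=\tilde S(n+2k)-2\tilde S(n+k)+\tilde S(n).$$

The case $k=1$ shows that $\tilde S$ is convex. It is also bounded, because cutting the bonds between two layers changes $P$ by at most $K$. So it converges. Letting $k\to\infty$ gives $\tilde S(n)-\tilde S(\infty)\le D^*_r(\eta)$. A bounded convex sequence is nonincreasing, so $\tilde S(N)\ge\tilde S(\infty)$, and (12) follows. ∎

### C. Force balance at the midplane

Fix $L$, and set

$$l_0=\lceil L/2\rceil,\qquad\eta_L=H^L_{l_0},\qquad U_l=H^L_{\min(l,l_0)} .$$

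The sequence $U$ is nonincreasing. Let $G(n)$ be $P$ for the film of $n$ layers whose field at depth $l$ is $U_l$. Then $G(L)=P(H^L)$, while $G(L+1)$ describes the same film with one more layer of field $\eta_L$ at its centre. Define the excess midplane pressure

$$\Pi=G(L+1)-G(L)-\psi(0).$$

To pass from the film of $G(L+1)$ to $H^{L+1}$, the field at depth $l$ must be lowered by $w_l=v_{L+1-l}-v_{L+2-l}$. Let $\bar m_l$ be the average of $m_l$ along this straight path. Then $F=\Pi-2\sum' w_l\bar m_l$. The primed sum runs over $1\le l\le L/2+1$, with the last term halved when $L$ is even.

For both parities, telescoping gives $2\sum' w_l=\eta_L-2v_{L+1}$. We therefore have the exact identity

$$F(L)=2m^*v_{L+1}+(\Pi-m^*\eta_L)-2{\sum_l}'w_l(\bar m_l-m^*). \tag{13}$$

To estimate $\bar m_l$, let $0<\epsilon\le\frac14$. Along the path, the fields at distance less than $\epsilon l$ from layer $l$ equal $H_l^L[1+O(\epsilon+L^{-1})]$ and exceed $v_{2l}$. Equation (8) and the concavity of $m$ give

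$$\bar m_l-m^*=[m(H^L_l)-m^*]\,[1+O(\epsilon+L^{-1})]+O\big(\delta_{\lceil\epsilon l\rceil}(v_{2l})\big), \tag{14}$$

with constants depending only on $p$.

To estimate $\Pi$, we compare the insertion of one layer with the insertion of many.

**Lemma 4.** *For $1\le r<l_0$,*

$$\frac{G(L)-G(L-r)}r-(U_{l_0-r}-\eta_L)\,\hat m\le\Pi+\psi(0)\le\frac{G(L+r)-G(L)}r. \tag{15}$$

*Here $\hat m$ is the largest central magnetization of the films $(U_1,\dots,U_i,U_i,U_i,\dots,U_1)$ of $2i+1$ layers with $l_0-r\le i\le l_0$. The upper bound holds for all $r\ge1$.*

*Proof.* Work at finite lateral size. The interlayer matrix $V(\sigma,\sigma')=\exp(K\sum_x\sigma_x\sigma'_x)$ is positive definite. Let $Y_i$ be the positive diagonal matrix of intralayer weights in the field $U_i$, and put $\Psi_i=Y_iVY_{i-1}\cdots VY_1\mathbf 1$. The partition functions that define $G$ are

$$Z_{2i}=(\Psi_i,V\Psi_i),\qquad Z_{2i+1}=(\Psi_i,V\Psi_{i+1}),\qquad Z_{2i-1}=(\Psi_i,Y_i^{-1}\Psi_i).$$

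The Cauchy–Schwarz inequality gives

$$Z_{2i+1}^2\le Z_{2i}Z_{2i+2},\qquad Z_{2i}^2\le Z_{2i-1}\,(V\Psi_i,Y_iV\Psi_i).$$

The last factor is $Z_{2i+1}$ with its central field raised from $U_{i+1}$ to $U_i$.

Hence the second difference of $G$ is nonnegative at every odd $n$. It is also nonnegative at every even $n=2i>L$, because there $U_i=U_{i+1}$. At $n=2i$ with $L-r<n\le L$ it is at least $-(U_i-U_{i+1})\hat m$. Summing these inequalities proves (15). ∎

**Lemma 5.** *For $2\le r\le L/20$ put $\eta'=U_{l_0-3r}$. Then $\eta'-\eta_L\le Chr^2L^{-p-2}$ with $C=C(p)$, and*

$$0\le\psi(\eta_L)-\psi(0)-\Pi\le4(\eta'-\eta_L)\,\mu_r^+(\eta')+\frac2rD_r^*(\eta_L). \tag{16}$$

*Proof.* The first claim is Taylor's formula about the centre of the film, where $H^L$ is stationary. Letting $r\to\infty$ in the upper bound of (15) gives $\Pi\le\psi(\eta_L)-\psi(0)$.

For the other bound, put $\rho=(\eta'-\eta_L)\mu_r^+(\eta')$. By (8), the term subtracted in (15) is at most $\rho$. Take the wall $a=(U_1,\dots,U_{l_0-2r})$, the gap field $\eta_L$, and $N=L-2(l_0-2r)\in\{4r-1,4r\}$. Monotonicity and (8) give

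$$G(L)\ge Q_a(N),\qquad G(L-r)\le Q_a(N-r)+3r\rho .$$

By Lemma 3 with $b=a$,

$$Q_a(N)-Q_a(N-r)\ge r\psi(\eta_L)-2D_r^*(\eta_L).$$

Substitution in (15) completes the proof. ∎

## IV. Asymptotic behaviour of the solvation force

### A. Temperatures away from $T_c$

*Proof of Theorem 1.* Take $r=\lceil L^{1/4}\rceil$ in Lemma 5. By Lemmas 1 and 2, the right side of (16) is $O(L^{-p-3/2})$. Since $m(\eta)-m^*=[\chi+o(1)]\eta$ as $\eta\to0$, and $\eta_LL^p\to2^{p+1}h$,

$$\Pi-m^*\eta_L=[2^{2p+1}\chi h^2+o(1)]\,L^{-2p}+O(L^{-p-3/2}). \tag{17}$$

Next take $\epsilon=1/(4\sqrt l)$ in (14). Lemma 1 gives

$$\bar m_l-m^*=[\chi+o(1)]\,H_l^L\qquad(l\to\infty), \tag{18}$$

uniformly in $L\ge2l-2$. In particular $|\bar m_l-m^*|\le Cl^{-p}$. Throughout the sum in (13) we also have $w_l=ph(L-l)^{-p-1}[1+O(1/L)]$.

*The case $p>1$.* Here (17) is $o(L^{-p-1})$. By dominated convergence in (13), it suffices to show that $\bar m_l\to m_l^\infty$ for each fixed $l$.

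Freeze layer $n+1$, and let first $L\to\infty$ and then $n\to\infty$. Plus states are right-continuous in the fields, so $\limsup\bar m_l\le m_l^\infty$.

Conversely, $\liminf\bar m_l\ge m_l(u)$ for $u=(v_1,\dots,v_{2n})$ and any $n\ge2l$. The integrand in (9) is nonincreasing in $t$, so

$$v_l\,[m_l^\infty-m_l(u)]\le v_l\,[m_l(u+\infty e_n)-m_l(u)]\le D_{ln}(u-v_le_l).$$

By symmetry we may apply Lemma 2 around layer $n$. It bounds the last term by $[2\delta_{\lfloor n/2\rfloor}(v_{2n})]^{1/2}$, which tends to zero by Lemma 1.

*The case $p=1$.* Here (17) is $O(L^{-2})$, and $\sum' w_lH_l^L=h^2L^{-2}[\ln L+O(1)]$. Equations (13) and (18) give the result.

*The case $p<1$.* Any fixed number of layers contributes $O(L^{-p-1})=o(L^{-2p})$ to (13). By (17) and (18), the coefficient of $\chi h^2L^{-2p}$ is therefore

$$2^{2p+1}-2p\int_0^{1/2}\frac{\varphi(x)\,dx}{(1-x)^{p+1}}=1+2^{2p}-2p\int_0^{1/2}\frac{dx}{x^p(1-x)^{p+1}} .$$

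Integrating the identity

$$\frac{d}{dx}\frac{x^{1-p}}{(1-x)^p}=\frac{1-2p}{x^p(1-x)^p}+\frac p{x^p(1-x)^{p+1}}$$

over $(0,\frac12)$ shows that this coefficient equals $\Phi(p)$. ∎

The Landau amplitude of Ref. [7] is proportional to $h^2$. It corresponds to replacing $\Gamma$ by the linear response $\chi\sum_lv_l$. This replacement fails for strongly adsorbing walls. Indeed, for $T>T_c$ and $p>1$, (14) and (K1) give

$$\Gamma=[1+O(\epsilon)]\sum_lm(v_l)+O(1/\epsilon)$$

uniformly in $h$. Hence $h^{-1/p}\Gamma\to\int_0^\infty m(x^{-p})\,dx$ as $h\to\infty$, and the true amplitude grows as $h^{1+1/p}$.

### B. Rapidly decaying fields near $T_c$

The next statement holds in any dimension, and $K$ may depend on $L$. Put $h_0=\min(h,K)$ and

$$q_l=\mu^+_{\lceil l/2\rceil}(2^{2p+1}v_l),\qquad\kappa_L=hL^{d-p-1}\sum_{l\le L}q_l .$$

**Proposition.** *Suppose that a decomposition (2) holds for $h',h''\in\{h_0,K\}$, with $L^{d-1}E_n\to\theta(z)$ whenever $n/L\to z>0$. Suppose that $\theta$ is of class $C^2$ and independent of $h',h''$. Then for $0<\epsilon\le1/20$,*

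$$|L^dF(L)-\theta'(1)|\le C\epsilon+C\epsilon^{-2p-1}\kappa_L+o(1), \tag{19}$$

*where $C$ depends only on $p$ and $\theta$.*

*Proof.* Let $r=\lfloor\epsilon L\rfloor$ and $k=\lfloor\epsilon^2L\rfloor$. In each film whose magnetization is needed below, the field at depth $l$ is at most $2^{p+1}v_l$. By (8), the magnetization there is at most $q_l$, and $q_l$ is nonincreasing in $l$. Hence both $|F-\Pi|=2\sum' w_l\bar m_l$ and the term subtracted in (15) are at most $C\kappa_LL^{-d}$.

It remains to evaluate the two difference quotients in (15). Let $a=(U_1,\dots,U_k)$ and take zero field in the gap. Switching off all fields at depth greater than $k$ gives, for $|n-L|\le r$,

$$0\le G(n)-Q_a(n-2k)\le Chk^{-p}\sum_{l\le L}q_l\le C\epsilon^{-2p}\kappa_LL^{1-d}.$$

Now apply (11) with $b=(h_0,[0]_{k-1})\le a$. The quantities $Q_b$, $R_b$ and $S$ belong to films with contact fields only, and their widths differ by at most $2\epsilon^2L$. The bulk and surface terms of (2) cancel in (10), so $L^{d-1}D_b=O(\epsilon^2)+o(1)$. The surface terms also cancel in $\Delta R_b$ and $\Delta S$. Both bounds in (11) therefore yield

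$$L^{d-1}\big[G(L\pm r)-G(L)\mp r\psi(0)\big]=\pm\epsilon\theta'(1)+O(\epsilon^2+\epsilon^{-2p}\kappa_L)+o(1).$$

Dividing by $r/L$ and using (15) proves (19). ∎

*Proof of Theorem 2(a) and of the first two claims of 2(c).* By (K4), the Proposition applies with $\theta=\theta_y$. We must bound $\kappa_L$.

Let $k\le L$. Fix the spins to plus outside two disjoint boxes centred at $0$ and $x$, and apply (K3) in each box. With $|x|$ the maximum norm, this gives

$$\langle\sigma_0\sigma_x\rangle^+_{\Lambda_k}\le C(1+|x|)^{-1/8}\big(1+\min(|x|,k-|x|)\big)^{-1/8}.$$

The sum over $x\in\Lambda_k$ is $O(k^{7/4})$. Concavity in the field now gives $\mu_k^+(\eta)\le C(k^{-1/8}+\eta k^{7/4})$. For $p\ge15/8$ it follows that

$$q_l\le C(1+h)l^{-1/8},\qquad\kappa_L\le Ch(1+h)L^{15/8-p}.$$

If $p>15/8$, let $L\to\infty$ and then $\epsilon\to0$ in (19). If $p=15/8$, (19) shows that $L^2F$ is bounded. Letting $L\to\infty$, $h\to0$ and $\epsilon\to0$, in this order, gives the limit $-\pi/48$. ∎

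For $d\ge3$ one has $m^*(T_c)=0$ [21]. At $T_c$ this implies $q_l\to0$, and so $\kappa_L\to0$ for all $p\ge d$. Consequently, *if* the fixed-spin film has a Casimir amplitude, meaning that $n^{d-1}E_n(K,K)$ converges, then every wall with $h_1\ge1$ and $p\ge d$ produces the corresponding Casimir force. This includes the van der Waals case $p=d=3$.

### C. Slowly decaying fields at $T_c$

*Proof of Theorem 2(b) and of the last claim of 2(c).* By (K3),

$$\delta_k(\eta)\le\mu_k^+(0)\le Ck^{-1/8}.$$

Setting all fields to zero can only increase $D_a(n)$. Equations (2) and (10), with $h',h''\in\{0,K\}$, then give $D_r^*(\eta)\le C/r$. By (K2), $m(\eta)\le C\eta^{1/15}$ for all $\eta$.

Put $g=hL^{15/8-p}$ and $F_0=(hL^{-p})^{16/15}=g^{16/15}L^{-2}$. Fix $\epsilon\le1/20$. Lemma 5 with $r=\lfloor\epsilon L\rfloor$, together with (8) and (K2), gives

$$\Pi/F_0=\tfrac{15}{16}\mathcal B\,2^{16(p+1)/15}+O\big(\epsilon^2+g^{-1/15}+\epsilon^{-2}g^{-16/15}\big)+o(1).$$

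In (13), the last term of (14) contributes at most

$$ChL^{-p-1}\sum_{l\le L}(\epsilon l)^{-1/8}\le C\epsilon^{-1/8}gL^{-2}.$$

By (K2) and dominated convergence, $2\sum' w_lm(H_l^L)/F_0$ tends to $\mathcal B$ times the term subtracted in (5). Altogether,

$$|F/F_0-\mathcal BA(p)|\le C\big(\epsilon+\epsilon^{-1/8}g^{-1/15}+\epsilon^{-2}g^{-16/15}\big)+o(1). \tag{20}$$

Here $C$ depends only on $p$, and $o(1)$ refers to $L\to\infty$ at fixed $h$ and $\epsilon$.

For $p<15/8$ we have $g\to\infty$, and letting $\epsilon\to0$ proves (6). For $p=15/8$ we have $g=h$. We then let $L\to\infty$, $h\to\infty$ and $\epsilon\to0$, in this order.

It remains to check the sign. On $(0,\frac12)$ we have $\varphi(x)\le2^{p+1}(2x)^{-p}$. The function $(1-x)^{-p-1}$ increases and $(2x)^{-p/15}$ decreases, so Chebyshev's integral inequality gives

$$A(p)\ge2^{16(p+1)/15}\Big[\frac{15}{16}-\frac{15(1-2^{-p})}{15-p}\Big].$$

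The bracket is positive when $(1+p)2^p<16$, which holds for all $p\le2$. ∎

## V. Summary and conclusions

We have determined the large-distance solvation force of Ising films for the whole family of boundary fields $h_1/l^p$. Away from $T_c$ and for $p>1$, the term of order $L^{-(p+1)}$ is the attraction of each wall for the excess magnetization adsorbed at the other. For $p\le1$ the adsorption diverges, and the response of the whole film takes over.

At $T_c$ in two dimensions, the variable $g=hL^{15/8-p}$ separates the universal attraction from a repulsion governed by the critical isotherm. The parameters $p=2$, $h_1\approx8.16$ and $L=300$ of Ref. [7] give $g\approx1.8$, and $g$ decreases only as $L^{-1/8}$. The large deviation from the universal amplitude reported there is thus compatible with the slow crossover estimated in Ref. [9]. Theorem 2(a) shows that the limit is nevertheless $-\pi/48$.

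We have not proved that $L^2F$ converges at the marginal exponent $p=15/8$. The statement at $T_c$ for $d\ge3$ is conditional on the existence of the short ranged Casimir amplitude. The proofs use ferromagnetic inequalities, so they do not cover the Lennard-Jones fluid or the gas side of coexistence.

## Appendix: Proof of Lemma 1

For $T>T_c$ we have $\delta_k(\eta)\le\mu_k^+(0)\le\langle\sigma_0\rangle^+_{\Lambda_{k-1}}$, and (K1) applies.

For $T<T_c$ we use the zero-field random-cluster measures $\phi^\xi_\Lambda$, where $\xi=0$ and $\xi=1$ denote free and wired boundary conditions. Call a translate of $\Lambda_n$ *good* if it contains a cluster that touches all its faces and includes every open path of diameter at least $n$ in the box. We need two facts:

1. Uniformly in $\xi$, $\phi^\xi_{\Lambda_{2n}}(\Lambda_n\text{ is good})\ge1-Ce^{-cn}$.
2. Uniformly over edges $f$ of $\Lambda_n$, the difference $\phi^1_{\Lambda_{4n}}(f\text{ open})-\phi^0_{\Lambda_{4n}}(f\text{ open})$ decays faster than every power of $n$.

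For $d\ge3$ these are Eq. (3.1) and Proposition 1.5 of Ref. [17]; the first is due to Pisztora and Bodineau. For $d=2$ both are standard consequences of planar duality. Indeed, by (K1) at the dual temperature, a dual path of diameter $n/10$ meets $\Lambda_n$ with exponentially small probability, whatever the boundary conditions on $\Lambda_{2n}$.

Let $n=\lfloor(k-1)/4\rfloor$ and $\eta=k^{-s-d}$, and let $\mathcal E$ be the event that $0$ is connected to $\partial\Lambda_n$. In a finite box $\Lambda$, the field changes $\langle\sigma_0\rangle$ by at most $\eta|\Lambda|$. Hence

$$\mu_k^+(\eta)\le\phi^1_{\Lambda_{4n}}(\mathcal E)+\eta|\Lambda_{4n}|\le\phi^0_{\Lambda_{4n}}(\mathcal E)+O(k^{-s}). \tag{A1}$$

The second step uses a monotone coupling, fact 2 and a union bound over the edges of $\Lambda_n$.

For the lower bound, let $e$ be a lateral unit vector and consider the boxes $\Lambda_n+ine$ for $0\le i\le I=\lceil1/\eta\rceil$. Take a finite piece $\Lambda$ of the slab $[\eta]_{2k-1}$ that contains all the boxes $\Lambda_{4n}+ine$, with free boundary conditions.

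In the field $\eta$, the conditional mean of $\sigma_0$ given the lattice bonds is $\tanh(\eta|\mathcal C_0|)$, where $\mathcal C_0$ is the cluster of the origin. The law of these bonds dominates $\phi^0_\Lambda$. Both facts are recalled in Secs. 2 and 3 of Ref. [18].

If $\mathcal E$ occurs and all the boxes are good, their large clusters are joined to each other and to $0$. Then $|\mathcal C_0|\ge nI\ge n/\eta$. Therefore

$$\mu_k^0(\eta)\ge\tanh(n)\,\big[\phi^0_{\Lambda_{4n}}(\mathcal E)-C(I+1)e^{-cn}\big]. \tag{A2}$$

Subtracting (A2) from (A1) gives $\delta_k(k^{-s})\le\delta_k(\eta)=O(k^{-s})$. ∎
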